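\documentclass[11pt]{article}
\usepackage[text={6in,9.5in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{topsep=3pt,itemsep=0pt}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cost}{\mathsf{cost}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\gain}{\mathsf{gain}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calN}{\mathcal{N}}

\title{Facility Location with Constant Recourse:\\ Tight Trade-offs in Online and Fully Dynamic Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many clients must be reconnected to keep a metric facility location solution close to optimal while the client set changes. For general opening costs, the best previous algorithms need logarithmic amortized recourse. They achieve ratio $1+\sqrt2+\epsilon$ when clients only arrive, and a large constant ratio when clients may also depart.

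We show that any offline $\alpha$-approximation yields a deterministic algorithm with ratio $(1+\epsilon)\alpha$ whose amortized recourse depends only on $\epsilon$. The recourse is $O(\frac1\epsilon\log^2\frac1\epsilon)$ when clients only arrive, and $2^{O(1/\epsilon)}$ in the fully dynamic model. Constant recourse therefore suffices for ratio $1+\epsilon$, and in polynomial time it suffices to come within $\epsilon$ of the offline approximation threshold $1.463\ldots$

Finally, we prove that both bounds are tight at ratio $1+\epsilon$. Deterministic algorithms need $\Omega(\frac1\epsilon\log^2\frac1\epsilon)$ recourse under arrivals. With departures, even randomized algorithms need $2^{\Omega(1/\epsilon)}$, already on the real line with equal opening costs.
\end{abstract}

\section{Introduction}

An instance of \emph{(uncapacitated) facility location} consists of facilities $F$ with opening costs $f_i\ge0$, clients $C$, and a metric $d$ on $F\cup C$. A solution assigns each client $j$ to a facility $\sigma_j$. It pays $d(j,\sigma_j)$ for every client and $f_i$ for every facility it uses. The offline approximability of the problem is now settled. Let $\alpha_*=1.463\ldots$ solve $\alpha_*=1+2e^{-\alpha_*}$. Guha and Khuller \cite{GK} showed that a smaller ratio is hard to achieve. The ratio $1.488$ of Li \cite{Li} was the best known until recently, when Hajiaghayi, Mahdian and Mirrokni \cite[Theorem~1.1]{HMM}, building on \cite{OAI}, gave a deterministic polynomial-time $\alpha_*$-approximation.

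If clients arrive online and decisions are final, the optimal competitive ratio for $n$ clients is $\Theta(\log n/\log\log n)$ \cite{Meyerson,Fotakis}. One can do better by allowing a few changes to the solution. The \emph{client recourse} of an algorithm counts reassignments of clients, and its \emph{facility recourse} counts openings and closings of facilities. Guo, Kulkarni, Li and Xian \cite{GKLX} proved that local search is $(1+\sqrt2+\epsilon)$-competitive with amortized recourse $O(\frac{\log n}{\epsilon}\log\frac1\epsilon)$. Their ratio is worse than the offline one, and their recourse grows with the instance. This suggests the following question.

\medskip
\emph{Can the offline ratio be maintained with constant recourse, and how much recourse does it take to come within a factor $1+\epsilon$ of it?}
\medskip

Our first theorem answers the question for arrivals. Throughout, $\calA$ is an arbitrary deterministic offline $\alpha$-approximation algorithm, and $0<\epsilon\le1/2$. Our algorithms run in polynomial time apart from their calls to $\calA$. Being deterministic, they work against adaptive adversaries.

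\begin{theorem}\label{thm:online}
If clients only arrive, a deterministic online algorithm achieves competitive ratio $(1+\epsilon)\alpha$ with amortized facility and client recourse $O(\frac1\epsilon\log^2\frac1\epsilon)$.
\end{theorem}

An exact algorithm $\calA$ gives ratio $1+\epsilon$, and the algorithm of \cite{HMM} gives $\alpha_*+\epsilon$ in polynomial time. Thus Theorem~\ref{thm:online} improves both the ratio and the recourse of \cite[Theorem~1]{GKLX}.

In the \emph{fully dynamic} model, clients also depart. Here \cite{GKLX} obtained expected ratio $O(\log|F|)$ through tree embeddings and asked for a constant ratio with polylogarithmic recourse. Bhattacharya, Lattanzi and Parotsidis \cite{BLP} achieved ratio $O(1)$ with amortized recourse $O(\log|F|)$ and update time $\tilde O(|F|)$, assuming polynomially bounded costs and distances. To our knowledge this is the best previous result for general metrics and costs. Constant ratio with constant recourse was known for uniform opening costs \cite{CHPSS} and in Euclidean spaces \cite{BGJQZ}.

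\begin{theorem}\label{thm:dynamic}
In the fully dynamic model, a deterministic algorithm maintains a $(1+\epsilon)\alpha$-approximate solution with amortized facility and client recourse $2^{O(1/\epsilon)}$.

Suppose also that at most $n$ clients are present at once, that costs and distances are integers bounded by $D$, and that $\calA$ takes time $O(\tau|F|n')$ on $n'\le n$ clients. Then the amortized update time is $2^{O(1/\epsilon)}|F|(\tau+\log(nD))$.
\end{theorem}

The recourse bound needs no assumption on the range of costs or distances. For fixed $\epsilon$, Mahdian, Ye and Zhang \cite{MYZ} compute a $(1.52+\epsilon)$-approximation in time quasi-linear in the size of the distance matrix. With their algorithm we get ratio $1.52+\epsilon$, constant recourse and update time $\tilde O(|F|)$ simultaneously.

The two theorems depend on $\epsilon$ in very different ways. Both dependences are necessary, the second up to the constant in the exponent.

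\begin{theorem}\label{thm:lower}
For all sufficiently small $\epsilon>0$, the following hold regardless of running time.
\begin{enumerate}[label=(\alph*)]
\item If clients only arrive, every deterministic $(1+\epsilon)$-competitive algorithm has amortized client recourse $\Omega(\frac1\epsilon\log^2\frac1\epsilon)$.
\item In the fully dynamic model, every algorithm whose expected cost is always within $1+\epsilon$ of the optimum has expected amortized client recourse $2^{\Omega(1/\epsilon)}$. This holds on the real line with equal opening costs, even if the updates are known in advance.
\end{enumerate}
\end{theorem}

\subsection{Our Techniques}

For Theorem~\ref{thm:online} we keep three ideas of \cite{GKLX}: a move is made only if it saves enough per reconnected client, recourse is bounded through the total cost added by arrivals, and old clients are frozen. Their bound on the added cost is $O(\log n)\opt$. We improve it to $O(\log\frac1\epsilon)\opt$. To do so we also charge each move for the \emph{distance} it shifts clients, and we use swaps as well as openings in the analysis. The output of $\calA$ is treated as one more candidate move.

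For Theorem~\ref{thm:dynamic} we estimate each client's cost using the radii of Mettu and Plaxton \cite{MP}. The main lemma shows that these estimates can be kept accurate up to a constant factor with $O(1)$ amortized changes. The token argument of \cite{BLP}, in comparison, pays once for every scale. We then cut the range of estimates into bands of $O(1/\epsilon)$ scales, choosing cheap cuts as in the shifting technique \cite{HM}. Each band is solved by $\calA$ and recomputed after enough updates, in the spirit of the lazy rebuilding of \cite{GP,CHPSS}.

Both lower bounds use a path that encodes vertex cover and has twice as many clients at each successive step. A small preference at its coarse end decides where its many fine clients must go.

\section{Preliminaries}

The facilities are given upfront, and an arriving client reports its distances to them. Time $t$ refers to the state after the $t$-th update. We write $f(S)=\sum_{i\in S}f_i$ and $d(j,S)=\min_{i\in S}d(j,i)$, with $d(j,\emptyset)=\infty$, and $\opt$ for the optimum cost. Logarithms have base $2$, and powers of two may have negative exponents.

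An algorithm has amortized recourse $R$ if, for every $T$, the first $T$ updates cause at most $RT$ changes. Our algorithms open exactly the facilities they use. Each reassignment or update then opens at most one facility and closes at most one, so it suffices to bound client recourse. A client at distance $0$ from a facility of cost $0$ is assigned there permanently and ignored.

\subsection{Radii and a Useful Lemma}

For a nonempty client set $C$, the \emph{radius} \cite{MP} of a facility $i$ is the least $r_i\ge0$ with
\[
\sum_{j\in C}\max\{0,\,r_i-d(i,j)\}=f_i .
\]
A client $j$ with $d(i,j)<r_i$ is a \emph{supporter} of $i$, and its \emph{contribution} is $r_i-d(i,j)$. For $x\in C$ let
\[
\rho(x)=\min_{i\in F}\,(d(x,i)+r_i)>0,
\]
and call a minimizing facility an \emph{anchor} of $x$. The following standard facts are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:radii}
\begin{enumerate}[label=(\alph*)]
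\item If $j$ supports an anchor $i$ of $x$, then $d(x,j)<\rho(x)$ and $r_i-d(i,j)\le\rho(j)\le2\rho(x)$.
\item $\sum_{x\in C}\rho(x)\le2\opt$.
\item Every optimum solution serves each client $x$ within distance $2\rho(x)$.
\end{enumerate}
\end{lemma}

\paragraph{Organization} Sections~\ref{sec:online}, \ref{sec:dynamic} and \ref{sec:lower} prove Theorems~\ref{thm:online}, \ref{thm:dynamic} and \ref{thm:lower}, and can be read independently. Section~\ref{sec:open} lists open problems. We have not tried to optimize constants.

\section{$(1+\epsilon)\alpha$-Competitive Online Algorithm with Recourse}\label{sec:online}

\subsection{The Algorithm}

Fix a sufficiently small $\eta=\Theta(\epsilon)$ with $\eta\le1/10$. Let $A_t$ be the output of $\calA$ on the first $t$ clients, and let $\opt_t$ be their optimum cost. Let $\Lambda=\Lambda_t$ be the least power of two that is at least $\max_{t'\le t}\cost(A_{t'})$. Since $\opt_t$ is non-decreasing, $\opt_t\le\Lambda_t<2\alpha\,\opt_t$.

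A client that arrived when $\Lambda$ had value $\Lambda'$ is \emph{frozen} as soon as $\Lambda\ge\Lambda'/\eta$. It is then assigned permanently according to the last $A_t$ with $\Lambda_t=\Lambda'$. The frozen clients and their facilities cost at most $\sum_{\Lambda'\le\eta\Lambda}\Lambda'\le2\eta\Lambda$.

In the rest of this section, $C$ is the set of \emph{active} (unfrozen) clients, $\sigma$ is their assignment, and $S=\sigma(C)$. Let $N$ be the least power of two with $N\ge|C|$, and let $\phi=\eta\Lambda/N$. A \emph{stage} is a maximal period in which $\Lambda$ and $N$ stay constant.

\begin{definition}
The \emph{price} of a move from $\sigma$ to $\sigma'$ is $\sum_{j:\sigma_j\ne\sigma'_j}(\phi+\eta\,d(\sigma_j,\sigma'_j))$. The move is \emph{efficient} if $\cost(\sigma)-\cost(\sigma')$ exceeds its price.
\end{definition}

For $i'\in F$ put $\gain_j(i')=d(j,\sigma_j)-d(j,i')-\phi-\eta\,d(\sigma_j,i')$ and $X_{i'}=\{j\in C:\gain_j(i')>0\}$. The \emph{candidate moves} at time $t$ are:
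\begin{itemize}
\item replace $\sigma$ by the restriction of $A_t$ to $C$;
\item for some $i'\in F$, reassign $X_{i'}$ to $i'$;
\item for some $i'\notin S$ and $i\in S$, reassign $X_{i'}\cup\sigma^{-1}(i)$ to $i'$.
\end{itemize}

\begin{algorithm}[H]
\caption{Handling the arrival of client $j$ at time $t$}
\begin{algorithmic}[1]
\State compute $A_t$, freeze clients if necessary, and update $C,\Lambda,N,\phi$
\If{a new stage begins} set $\sigma$ to the restriction of $A_t$ to $C$
\Else\ assign $j$ to a facility $i$ minimizing $d(j,i)+f_i\cdot 1_{i\notin S}$; call this minimum $\Delta_j$
\EndIf
\While{some candidate move is efficient} perform it
\EndWhile
\end{algorithmic}
\end{algorithm}

When the loop ends, the first candidate is not efficient. By the triangle inequality,
\[
\cost(\sigma)-\cost(A_t)\le N\phi+\eta\,(\cost(\sigma)+\cost(A_t)).
\]
Adding the frozen clients, the total cost is at most $(1+O(\eta))\alpha\,\opt_t\le(1+\epsilon)\alpha\,\opt_t$. The other candidates are not efficient either, so
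\begin{align}
\sum_{j\in X}\gain_j(i')&\le f_{i'} &&\text{for all } i'\in F,\ X\subseteq C,\label{eq:open}\\
\sum_{j\in X}\gain_j(i')&\le f_{i'}-f_i &&\text{for all } i'\notin S,\ i\in S,\ \sigma^{-1}(i)\subseteq X\subseteq C.\label{eq:swap}
\end{align}
We will also use two consequences of the triangle inequality and $\eta\le1/10$:
\begin{equation}\label{eq:gain}
\gain_j(i')\ge0.9\,d(j,\sigma_j)-1.1\,d(j,i')-\phi,\qquad
\gain_j(i')\ge-1.1\,d(\sigma_j,i')-\phi .
\end{equation}

\subsection{Bounding Amortized Recourse in One Stage}

Fix a stage. Let $\sigma^*$ be an optimum solution for the clients active at its end, with open set $S^*$ and cost $\opt\le\Lambda$. Put $d_j^*=d(j,\sigma^*_j)$. The \emph{route} of client $j$ starts at $j$ and visits, in order, the facilities to which $j$ is assigned during the stage. Let $\ell$ be the total length of all routes. The sum below is over all arrivals of the stage except the one that begins it.

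\begin{lemma}\label{lem:key}
For every power of two $K\ge256$,
\[
\sum_j\Delta_j\le O(\log K)\,\opt+O(N\phi)+O(\ell/K),
\]
where the hidden constants are absolute.
\end{lemma}

\begin{proof}
Let $\delta_j\ge\Delta_j$ be the value of $d(j,S)$ just before $j$ arrives. At that moment \eqref{eq:open} and \eqref{eq:swap} hold. Call $j$ \emph{costly} if $\Delta_j>256(d_j^*+\phi)$. The other arrivals add at most $256(\opt+N\phi)$.

A costly client $j$ with $\sigma_j^*=a$ has $\Delta_j\le f_a+d_j^*$, and hence $d_j^*+\phi<f_a/255$. For each $a\in S^*$, set aside its first costly client $j_0$. These clients add at most $\opt$ in total. When a later costly client $j$ of $a$ arrives, \eqref{eq:open} with $X=\{j_0\}$ and $i'=a$ gives $0.9\,d(j_0,\sigma_{j_0})\le f_a+1.1\,d_{j_0}^*+\phi$. Therefore
\begin{equation}\label{eq:delta}
\delta_j\le d_j^*+d_{j_0}^*+d(j_0,\sigma_{j_0})\le2f_a .
\end{equation}

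\emph{Groups.} The \emph{scale} of a remaining costly client $j$ is the power of two $s$ with $16s\le\delta_j<32s$. Note that $d_j^*+\phi<s/8$. Within each scale, repeatedly choose the latest ungrouped client $x$ as a \emph{leader}, and group it with all ungrouped clients of that scale within distance $2s$ of it. Write $s_x$ for its scale, $n_x$ for the number of other members of its group, and $a_x=\sigma_x^*$. Distinct leaders of the same scale $s$ satisfy
\begin{equation}\label{eq:sep}
d(a_x,a_y)>2s-s/4>s .
\end{equation}
So each $a\in S^*$ equals $a_x$ for at most one leader per scale. By \eqref{eq:delta}, that scale is at most $f_a/8$, and thus $\sum_xs_x\le f(S^*)/4$. The groups add at most $32\sum_x(1+n_x)s_x$. It remains to bound $\sum_xn_xs_x$.

Let $g(a,r)$ be the least cost of a facility within distance $r$ of $a$. Consider the moment just before a leader $x$ of scale $s$ arrives. The other members of its group are already present. Let $i'$ attain $g(a_x,s)$; then $i'\notin S$, since $d(x,i')<2s$. Let $i\in S$ be nearest to $x$, so that $d(i,a_x)<33s$ and $d(i,i')<34s$.

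A client $j$ within $2s$ of $x$ has $d(j,\sigma_j)\ge14s$ and $d(j,i')\le4s$. So $\gain_j(i')\ge s$ by \eqref{eq:gain}. A client in
\[
Y_x=\{j\in\sigma^{-1}(i):d(j,x)>2s\}
\]
has $\gain_j(i')\ge-38s$. Put $\gamma_x=g(a_x,s)-g(a_x,2Ks)$ and note that $f_i\ge g(a_x,2Ks)$. Now \eqref{eq:open} and \eqref{eq:swap} give, respectively,
\begin{equation}\label{eq:two}
n_xs\le\gamma_x+g(a_x,2Ks)\qquad\text{and}\qquad n_xs\le\gamma_x+38s\,|Y_x| .
\end{equation}
For each $a$, the function $g(a,\cdot)$ is non-increasing with values in $[0,f_a]$. Telescoping over scales gives $\sum_x\gamma_x\le\log(2K)f(S^*)$.

Call $x$ \emph{crowded} if some $a'\in S^*$ has $s<d(a_x,a')\le Ks$, and \emph{isolated} otherwise. We use the first bound in \eqref{eq:two} for crowded leaders and the second for isolated ones.

\emph{Crowded leaders.} Order $S^*$ by farthest-first traversal \cite{Gonzalez}. Let $\pi(b)$ be the distance from $b$ to its predecessors, with $\pi=\infty$ for the first facility. The points of $\calN_r=\{b:\pi(b)\ge r\}$ are at least $r$ apart, and every point of $S^*$ is at distance less than $r$ from $\calN_r$.

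For a crowded leader $x$, choose $b_x,b_x'\in\calN_{s/2}$ at distance less than $s/2$ from $a_x$ and $a'$, respectively. They are distinct, within $2Ks$ of each other, and within $2Ks$ of $a_x$. In particular, each costs at least $g(a_x,2Ks)$. If $b_x\notin\calN_{5Ks}$, charge this amount to $b_x$. Otherwise $b_x'\notin\calN_{5Ks}$, and we charge $b_x'$.

By \eqref{eq:sep}, the map $x\mapsto b_x$ is injective within a scale. Two leaders of one scale cannot charge the same facility by the second rule, because $b_x$ and $b_y$ would be distinct points of $\calN_{5Ks}$ within distance $4Ks$. So a facility $b$ is charged at most twice per scale, and only when $s/2\le\pi(b)<5Ks$. The charges total $O(\log K)f(S^*)$.

\emph{Isolated leaders.} We bound $\sum_xs_x|Y_x|$ client by client. Call $j\in Y_x$ \emph{near} $x$ if $d(j,a_x)\le Ks_x/2$, and \emph{far} from $x$ otherwise.

Let $j$ be near $x$. Each facility of $S^*$ is within $s_x$ of $a_x$ or more than $Ks_x$ from it. Since $d(j,a_x)>15s_x/8$, we get $d_j^*>7s_x/8$. By \eqref{eq:sep} and isolation, $j$ is near at most one isolated leader per scale. Hence the sum of $s_x$ over the isolated leaders that $j$ is near is $O(d_j^*)$.

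For far clients, embed the finite metric isometrically in $\ell_\infty$ and draw the routes as polygonal paths. Give each isolated leader the shell
\[
H_x=\{p:Ks_x/4<\|p-a_x\|<Ks_x/3\}.
\]
These shells are disjoint. Indeed, let $x\ne y$ with $s_y\le s_x$. If $d(a_x,a_y)>Ks_x$, this is immediate. Otherwise isolation gives $d(a_x,a_y)\le s_x$, and then \eqref{eq:sep} gives $s_y\le s_x/2$. So $H_y$ lies within distance $s_x+Ks_x/6\le Ks_x/4$ of $a_x$.

If $j$ is far from $x$, its route starts more than $Ks_x/2$ from $a_x$ and later comes within $33s_x\le Ks_x/4$ of it. So it has length at least $Ks_x/12$ inside $H_x$. Altogether, the isolated leaders have $\sum_xs_x|Y_x|\le O(\opt)+12\ell/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
In a stage, let $\Phi=\Lambda+\sum_j\Delta_j$. The initial cost is at most $\Lambda$, so the prices of all moves sum to at most $\Phi$. The first legs of the routes have total length at most $\Phi$, and the other legs at most $\Phi/\eta$. Hence $\ell\le2\Phi/\eta$. Lemma~\ref{lem:key} with a sufficiently large $K=\Theta(1/\eta)$ gives $\Phi\le O(\log\frac1\eta)\Lambda+\Phi/2$. So $\Phi=O(\Lambda\log\frac1\eta)$, and the stage makes at most
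\[
N+\Phi/\phi=O\Big(\frac N\eta\log\frac1\eta\Big)
\]
reassignments.

For a fixed value of $\Lambda$, the values of $N$ sum to at most four times the number of clients active under that value. Each client is active under $O(\log\frac1\eta)$ values of $\Lambda$ and is frozen at most once. This proves the recourse bound. Every move reassigns a client, so the bound also limits the number of moves, and the running time is polynomial.
\end{proof}

\section{Fully Dynamic Algorithm for General Metrics}\label{sec:dynamic}

In this section $C$ is the set of all present clients. A client that departs and returns counts as a new client. We write $C^t$, $r_i^t$ and $\rho_t$ for the values at time $t$.

\subsection{Maintaining Weights for Clients}

Let $\kappa=2^9$. We divide the life of each client $x$ into \emph{epochs}, the first starting at its arrival. An epoch starting at time $t_0$ records its \emph{base} $R=\rho_{t_0}(x)$ and an anchor $a$ of $x$ at that time. We \emph{reset} $x$, starting a new epoch, at the first time $t$ at which $x$ is present and
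\[
\text{(up)}\quad d(x,a)+r_a^t>\kappa R\qquad\text{or}\qquad\text{(down)}\quad\rho_t(x)<R/\kappa .
\]
The \emph{weight} of $x$ is $w_x=\kappa R$, where $R$ is the base of its current epoch. After the resets of any update,
\begin{equation}\label{eq:weights}
\rho(x)\le w_x\le\kappa^2\rho(x).
\end{equation}

\begin{lemma}\label{lem:resets}
The number of resets is at most the number of arrivals.
\end{lemma}

\begin{proof}
Consider a reset of $x$ at time $t$ that ends an epoch started at $t_0$. Its \emph{interval} is $(t_0,t]$. For an up-reset, put $(p,q)=(t_0,t)$ and $i=a$. For a down-reset, put $(p,q)=(t,t_0)$ and let $i$ be an anchor of $x$ at time $t$. In both cases $i$ is an anchor of $x$ at time $p$, and $d(x,i)+r_i^q>\kappa\rho_p(x)$. Therefore
\begin{equation}\label{eq:swing}
r_i^q>(\kappa-1)\rho_p(x)\ge(\kappa-1)r_i^p .
\end{equation}
The \emph{scale} of the reset is the power of two $z$ with $z/2<\rho_p(x)\le z$.

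Fix a direction (up or down) and a scale $z$. Two such resets \emph{conflict} if their clients are within distance $2z$ and their intervals intersect. Process up-resets by increasing $q$ and down-resets by decreasing $q$. Select a reset if it conflicts with no previously selected one. Otherwise attach it to a previously selected reset with which it conflicts.

Consider a selected reset $(x,p,q,i)$, and regard it as attached to itself. By the processing order, the intervals of all resets attached to it contain $q$ in the up case, and $q+1$ in the down case. So these resets belong to distinct clients, all in $C^q$. Each of these clients is within $3z$ of $i$. By \eqref{eq:swing}, each contributes more than $(\kappa-7)z/2$ to $i$ at time $q$. Hence the number of attached resets is at most
\begin{equation}\label{eq:attached}
\frac{2f_i}{(\kappa-7)z}.
\end{equation}

Next let $c_j=r_i^p-d(i,j)$ be the contribution of a supporter $j$ of $i$ at time $p$. We have $c_j\le(r_i^p/r_i^q)(r_i^q-d(i,j))$. By \eqref{eq:swing}, the supporters that also lie in $C^q$ thus account for at most $f_i/2$ of $\sum_jc_j=f_i$. For each supporter $j\in C^p\setminus C^q$, charge $4c_j/((\kappa-7)z)$ to the epoch that $j$ is in at time $p$. These charges cover \eqref{eq:attached}.

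A charged client is within $z$ of $x$. It departs during the interval in the up case, and arrives during it in the down case. Selected resets do not conflict, so each client is charged at most once per direction and scale.

Finally, suppose an epoch of $j$ with base $R$ is charged at scale $z$. Lemma~\ref{lem:radii}(a) gives $R/\kappa\le\rho_p(j)\le2z$ and $c_j\le\min\{z,\rho_p(j)\}\le\min\{z,\kappa R\}$. Its total charge is therefore at most
\[
2\cdot\frac4{\kappa-7}\sum_{z\ge R/(2\kappa)}\min\Big\{1,\frac{\kappa R}z\Big\}\le\frac{8\,(20+2)}{505}<\frac12 .
\]
So the number of resets is at most half the number of epochs. The number of epochs equals the number of arrivals plus the number of resets, and the lemma follows.
\end{proof}

From now on we treat a reset as a departure followed by the arrival of a new client at the same point. This does not affect the radii, and every client now has a fixed weight. We call the resulting arrivals and departures \emph{events}. By Lemma~\ref{lem:resets}, $T$ updates produce at most $3T$ events.

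\subsection{The Algorithm}

Let $L=\lceil2^{25}/\epsilon\rceil$ and $\lambda_b=2^{bL}$ for $b\in\mathbb Z$. For each $b$ we keep a threshold
\[
\theta_b\in\Theta_b=\{\lambda_b,2\lambda_b,\dots,2^{L-1}\lambda_b\}.
\]
Note that $2\theta_{b-1}\le\theta_b$. \emph{Band} $b$ consists of the clients $C_b=\{j:\theta_{b-1}<w_j\le\theta_b\}$ and a set $S_b$ of facilities that it pays for. We write $S_{\le b}$ and $S_{<b}$ for the corresponding unions.

The \emph{window} of band $b$ is $I_b=(\lambda_{b-1},\lambda_{b+2}]$. Every weight lies in exactly three windows. Let $u_b$ count the events with weight in $I_b$ since band $b$ was last rebuilt, and let $n_b$ count the present clients of weight above $\lambda_{b-1}$. The band is \emph{stale} if $2^{4L}u_b>n_b$. Initially $\theta_b=\lambda_b$ and $S_b=\emptyset$, and all bands count as rebuilt at time $0$. A band whose window has seen no event needs no work.

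To rebuild a band, we approximately minimize
\[
V_b(X)=f(X\setminus S_{<b})+\sum_{j\in C_b}\min\{d(j,X\cup S_{<b}),\,2\theta_b\}\qquad(X\subseteq F).
\]
This is a metric facility location instance: make $S_{<b}$ free, truncate all distances at $4\theta_b$, and add a free facility at distance $2\theta_b$ from every other point. So $\calA$ finds an $\alpha$-approximate minimizer.

\begin{algorithm}[H]
\caption{Handling an arrival or departure}\label{alg:dyn}
\begin{algorithmic}[1]
\State update the radii, perform the resets, and update all $u_b$ and $n_b$
\State let $b_0$ be the lowest stale band, or $\infty$ if there is none
\For{each band $b$ in increasing order}
  \If{$b\ge b_0$} \Comment{rebuild band $b$}
    \State $u_b\gets0$; choose $\theta_b\in\Theta_b$ to minimize $\theta_b\cdot|\{j:\theta_b<w_j\le\lambda_{b+2}\}|$
    \State let $X$ be an $\alpha$-approximate minimizer of $V_b$; set $S_b\gets X\setminus S_{<b}$
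    \State unassign all clients of $C_b$
    \State assign each $j\in C_b$ with $d(j,S_{\le b})\le2\theta_b$ to its nearest facility in $S_{\le b}$\label{step:end}
  \EndIf
  \While{some $x\in C_b$ is unassigned}
    \If{$d(x,S_{\le b})>2\theta_b$}
      \State add a current anchor $i$ of $x$ to $S_b$; assign its supporters in $C_b$ to $i$\label{step:anchor}
    \EndIf
    \State assign $x$ to its nearest facility in $S_{\le b}$, unless it is already assigned
  \EndWhile
\EndFor
\end{algorithmic}
\end{algorithm}

A \emph{period} of band $b$ lasts from Step~\ref{step:end} of one of its rebuilds until its next rebuild. Rebuilding a band rebuilds all higher ones. So during a period, $\theta_{b-1}$ and $\theta_b$ are fixed and $S_{\le b}$ only grows. Since $\rho(x)\le w_x\le\theta_b$ for $x\in C_b$, the following invariant holds once band $b$ has been processed:
\begin{equation}\label{eq:inv}
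\text{every client of $C_b$ is assigned to a facility of $S_{\le b}$ within distance $2\theta_b$.}
\end{equation}
No band is stale at the end of an update.

\begin{lemma}\label{lem:support}
When Step~\ref{step:anchor} adds $i$ to $S_b$, every supporter $j$ of $i$ has $d(j,S_{\le b})>\theta_b\ge r_i$ just before the step, and $\theta_{b-1}<w_j\le\lambda_{b+2}$. A client is such a supporter at most once per period of band $b$.
\end{lemma}

\begin{proof}
We have $r_i\le\rho(x)\le\theta_b$ and $d(x,j)<\theta_b$, so $d(j,S_{\le b})>\theta_b$. Lower bands have already been processed, so their clients are within $2\theta_{b-1}\le\theta_b$ of $S_{\le b}$. Hence $w_j>\theta_{b-1}$. Lemma~\ref{lem:radii}(a) and \eqref{eq:weights} give $w_j\le2\kappa^2\theta_b\le\lambda_{b+2}$. For the rest of the period, $d(j,S_{\le b})\le d(j,i)<\theta_b$, so $j$ cannot be such a supporter again.
\end{proof}

\subsection{Bounding the Cost}

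Fix the end of an update, and call it the current time. At the last rebuild of band $b$, let $v_b$ be the value of $V_b$ that was achieved, and let $h_b$ be the number of clients with weight in $(\theta_b,\lambda_{b+2}]$. The next three lemmas compare our cost with $\sum_bv_b$, compare $\sum_bv_b$ with the current optimum, and bound the error terms.

\begin{lemma}\label{lem:alg}
The current solution costs at most $\sum_b(v_b+\theta_bh_b+2\theta_bu_b)$.
\end{lemma}

\begin{proof}
Let $\Phi_b$ be $f(S_b)$, plus the connection cost of the assigned clients of $C_b$, plus $2\theta_b$ for each unassigned one. The solution costs at most $\sum_b\Phi_b$, and $\Phi_b=v_b$ at the start of the period. An arrival in $C_b$ raises $\Phi_b$ by $2\theta_b$. Departures, and assignments within distance $2\theta_b$, do not raise it.

In Step~\ref{step:anchor}, split $f_i$ into the contributions of the supporters. A supporter in $C_b$ accounted for more than $\theta_b$ before the step, by Lemma~\ref{lem:support}. Afterwards its distance and contribution sum to $r_i\le\theta_b$. Any other supporter has weight in $(\theta_b,\lambda_{b+2}]$ and adds at most $\theta_b$, at most once in the period. It is either counted by $h_b$, or it arrived during the period and is counted by $u_b$.
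\end{proof}

\begin{lemma}\label{lem:opt}
$\sum_bv_b\le\alpha\big(\opt+\sum_b(2\theta_bu_b+4\theta_{b-1}|C_b|)\big)$.
\end{lemma}

\begin{proof}
Let $\sigma^*$ be optimum for the current clients. Call a current client \emph{old} if it was present at the last rebuild of its band. Let $X_b$ be the set of facilities $i$ for which $b$ is the lowest band containing an old client $j$ with $\sigma_j^*=i$. The sets $X_b$ are disjoint sets of facilities used by $\sigma^*$. We evaluate $V_b(X_b)$ at the last rebuild of band $b$.

At most $u_b$ clients of that instance have departed since, and each pays at most $2\theta_b$. Every other client $j$ of the instance is old. If $\sigma_j^*\in X_b$, then $j$ pays at most $d(j,\sigma_j^*)$.

Otherwise $\sigma_j^*=\sigma_{j'}^*$ for an old client $j'$ in a band $b'<b$. Band $b'$ was last rebuilt no later than band $b$. So $j'$ was present at the rebuild of band $b$, and by \eqref{eq:inv} it was within $2\theta_{b-1}$ of $S_{<b}$. Lemma~\ref{lem:radii}(c), applied at the current time, gives $d(j',\sigma_{j'}^*)\le2w_{j'}\le2\theta_{b-1}$. Thus $j$ pays at most $d(j,\sigma_j^*)+4\theta_{b-1}$. Summing over $b$ and using $v_b\le\alpha V_b(X_b)$ proves the lemma.
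\end{proof}

\begin{lemma}\label{lem:err}
With $W=\sum_{j\in C}w_j$, we have $\sum_b\theta_b(h_b+u_b)\le8W/L$.
\end{lemma}

\begin{proof}
No band is stale, so
\[
\sum_b\theta_bu_b\le\sum_b\lambda_{b+2}u_b\le2^{-L}\sum_b\lambda_{b-1}n_b\le2^{1-L}W .
\]
Let $W_b$ be the current total weight in the window $I_b$, so that $\sum_bW_b=3W$. At the last rebuild of band $b$, the weight in this window was at most $W_b+\lambda_{b+2}u_b$. The elements of $\Theta_b$ below a weight $w$ sum to at most $2w$. Since $\theta_b$ was the best of $L$ choices, $\theta_bh_b\le\frac2L(W_b+\lambda_{b+2}u_b)$. The total is at most $\frac2L(3+2^{1-L})W+2^{1-L}W\le8W/L$.
\end{proof}

All weights in $C_{b+1}$ lie in $(\theta_b,\lambda_{b+2}]$, so $|C_{b+1}|\le h_b+u_b$. Moreover, $W\le2\kappa^2\opt=2^{19}\opt$ by \eqref{eq:weights} and Lemma~\ref{lem:radii}(b). The three lemmas now bound our cost by
\[
\alpha\,\opt+8\alpha\sum_b\theta_b(h_b+u_b)\le\alpha\,(1+2^{25}/L)\,\opt\le(1+\epsilon)\alpha\,\opt .
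\]

\subsection{Bounding Recourse and Update Time}

For each rebuild of its band, a client receives one initial assignment. By Lemma~\ref{lem:support}, it is reassigned at most once in the period that follows. The same holds for a client arriving during a period. A rebuild starting at $b_0$ involves at most $n_{b_0}<2^{4L}u_{b_0}$ clients, and it sets $u_{b_0}$ to zero. Each event increments three counters. So over $T$ updates the values $n_{b_0}$ sum to at most $9\cdot2^{4L}T$, and the amortized recourse is $2^{O(1/\epsilon)}$.

For the update time, each facility keeps its distances to the clients in a balanced search tree with subtree sizes and sums. This gives $r_i$ in time $O(\log n)$ and lists the supporters of $i$. Facility $i$ also keeps two heaps. One holds all clients $x$, with key $R/\kappa-d(x,i)$, where $R$ is the base of $x$. The other holds the clients whose recorded anchor is $i$, with key $\kappa R-d(x,i)$. Comparing $r_i$ with the largest key of the first heap and the smallest key of the second detects all resets. Each event thus takes time $O(|F|\log n)$.

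We have $1/n\le\rho(x)\le3D$, so the weights occupy $O(\log(nD))$ dyadic classes. With a list and a count for each class, finding $b_0$ and choosing the thresholds takes time $O(L+\log(nD))$ per update. Storing the lowest band of each facility, we can find an anchor or a nearest facility in $S_{\le b}$ in time $O(|F|)$. By Lemma~\ref{lem:support}, the number of supporters listed is $O(n_{b_0})$ per rebuild and $O(1)$ per event. The calls to $\calA$ take time $O(\tau|F|n_{b_0})$ per rebuild. Summing these bounds completes the proof of Theorem~\ref{thm:dynamic}.

\section{Lower Bounds on Recourse}\label{sec:lower}

\subsection{A Switch on the Real Line}

Let $k\ge3$ be odd and $M\ge2$ even. A \emph{switch} has facilities $p_h=2^{-h}$ for $0\le h\le k$, each of cost $M$. Its clients are:
\begin{itemize}
\item a group of $M2^{h+1}$ clients midway between $p_{h-1}$ and $p_h$, for each $1\le h\le k$;
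\item $M/2$ clients at $p_0$;
\item a set $Z$ of $M2^{k-2}$ clients at $p_k$.
\end{itemize}
There are at most $5M2^k$ clients. For $a\in\{0,1\}$, \emph{position $a$} is the solution that opens the $p_h$ with $h\equiv a\pmod2$. Both positions cost
\[
B=Mk+M(k+1)/2+M/4\le2Mk .
\]
Given any solution, let $\zeta$ be the fraction of $Z$ assigned to $p_k$. Let $y_0,y_1\in\{0,1\}$ indicate whether $p_0$ and $p_1$ are open.

\begin{lemma}\label{lem:switch}
Suppose a switch is part of an instance whose other facilities are at distance at least $1/2$ from it. In every solution, its facilities and clients cost at least
\[
B+\frac M4\big(|\zeta-(1-y_0)|+y_0y_1\big).
\]
\end{lemma}

\begin{proof}
The $h$-th group pays at least $M$. It pays at least $2M$ if it is \emph{uncovered}, meaning that $p_{h-1}$ and $p_h$ are both closed. Let $\nu$ be the number of open $p_h$ plus the number of uncovered groups. The cost is at least
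\[
Mk+M\nu+\tfrac M4(1-y_0)+\tfrac M4(1-\zeta).
\]
Splitting $p_0,\dots,p_k$ into consecutive pairs shows that $\nu\ge(k+1)/2$. This proves the claim if $y_0=0$, and also if $y_0=1$ and $y_1=\zeta=0$. In the remaining case, $p_0$ and one of $p_1,p_k$ are open. The other $k-1$ facilities split into consecutive pairs, so $\nu\ge(k+3)/2$. The cost is then at least $B+3M/4$, which suffices.
\end{proof}

\subsection{Arrivals and Departures}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Build one switch with $M=2$, where $k$ is the largest odd integer with $k\le1/(64\epsilon)$. Then repeatedly move one extra client between $p_0$ and $p_1$, using two updates per move.

When the extra client is at $p_a$, the optimum is $B\le4k$, and every solution costs at least $B+|\zeta-a|/4$. Indeed, if $p_a$ is closed, the extra client pays at least $1/4$, and if $p_a$ is open, the bound follows from Lemma~\ref{lem:switch}. Hence $\mathbb E|\zeta-a|\le4\epsilon B\le1/4$. Each move therefore changes $\mathbb E\zeta$ by at least $1/2$, and causes at least $|Z|/2=2^{k-2}$ reassignments in expectation. After $2^k$ moves, the amortized recourse is $\Omega(2^k)$.
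\end{proof}

\subsection{Arrivals Only}

We now prove Theorem~\ref{thm:lower}(a). The idea is to offer $Q=\Theta(1/\epsilon)$ equally good options, each requiring different positions of $Q$ switches. The adversary always spoils the option that the algorithm has chosen. This game can be repeated at $\Theta(\log Q)$ distance scales before the optimum doubles, and for $\Theta(\log Q)$ doublings.

\paragraph{The Metric} Let $Q=8^R$ be the largest power of $8$ with $Q\le1/(96\epsilon)$. Let $c_1,\dots,c_Q\in\{0,1\}^Q$ be the Hadamard codewords; any two differ in $Q/2$ coordinates. Take $Q$ switches, indexed by $u\in[Q]$, with $M=Q$ and $k=6R+1$. Then $2^k=2Q^2$.

There is a \emph{phase} for each power of two $\delta\in[2k,Q/4]$, in increasing order, so there are $\Omega(\log Q)$ phases. Write $\beta=Q\delta$. A phase has $Q$ facilities of cost $2\beta$, called \emph{hubs} and indexed by $q\in[Q]$. It consists of \emph{rounds} $r=1,\dots,R$. With $e=8^{-r}$, round $r$ has the following facilities of its own:
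\begin{itemize}
\item For each $q$, a \emph{satellite} $v_q$ of cost $2\beta$, joined to hub $q$ by an edge of length $e$.
\item For each $u\in[Q]$ and $a\in\{0,1\}$, a \emph{relay} $x_{u,a}$ of cost $\delta/e$. It is joined by edges of length $1-e$ to $p_a$ in switch $u$, and to every $v_q$ of this round with $c_q(u)\ne a$.
\end{itemize}
We use the shortest path metric of this graph, in which each switch is a path. Distances inside a switch are unchanged, and Lemma~\ref{lem:switch} applies to it. A relay is at distance $1-e$ from its neighbors and at least $1$ from all other facilities. A hub is at distance at least $1$ from all other facilities except its own satellites.

\paragraph{The Arrivals} The clients of the switches arrive first. A phase begins with $2\beta$ clients arriving at each of its hubs. At the start of each round, every hub of the phase will have $\beta/(4e)$ clients; call it \emph{live}. The round begins with $\delta/e$ clients arriving at each of its relays.

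The adversary then does the following $Q$ times. It \emph{inspects} the algorithm's solution, which, as we show below, opens exactly one satellite $v_q$ of this round, with hub $q$ live. It then \emph{kills} hub $q$ by raising its number of clients to $2\beta/e$. The round ends by doubling the number of clients at each of its relays.

\begin{lemma}\label{lem:inspect}
At each inspection, a $(1+\epsilon)$-approximate solution opens exactly one satellite $v_q$ of the current round. Hub $q$ is live, and $\sum_u|\zeta_u-c_q(u)|\le Q/8$, where $\zeta_u$ is the value of $\zeta$ in switch $u$.
\end{lemma}

\begin{proof}
Split the instance into parts, each with its facilities and the clients located there. The parts are the switches, the relays, and the hubs together with their satellites. In every solution, each part costs at least its \emph{floor}, defined as follows.
\begin{itemize}
\item A switch has floor $B$.
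\item A hub of the current or an earlier phase has its opening cost as its floor.
\item A relay of a finished round has its opening cost as its floor.
\item A relay of the current round has floor $\delta/e-\delta$. It costs at least $\delta$ more if none of its neighbors is open.
\item A part without clients has floor $0$.
\end{itemize}
Let $\Gamma$ be the sum of the floors. The switches contribute $QB\le Q\beta$. The hubs contribute at most $4Q\beta$. The relays of a phase with parameter $\beta'$ contribute at most $2\beta'\sum_r8^r\le3Q\beta'$, so all relays contribute at most $6Q\beta$. Thus $\Gamma\le11Q\beta$.

Take a live hub $q$. Open $v_q$, all other hubs with clients, and all finished relays, and put switch $u$ in position $c_q(u)$. Every current relay then has an open neighbor, and the cost is $\Gamma+\beta/4\le12Q\beta$. Since $12\epsilon Q\beta\le\beta/8$, a $(1+\epsilon)$-approximate solution exceeds $\Gamma$ by at most $3\beta/8$.

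Opening a current satellite makes its part exceed the floor by at least $\beta/4$ if the hub is live, and by at least $2\beta$ if it has been killed. So at most one current satellite is open, and its hub is live.

Let $E_u$ be the total excess of switch $u$ and its two current relays. Recall that $M/4\ge\delta$. Suppose no current satellite is open. Then for each $u$, either $y_0y_1=1$ in switch $u$, or one of its two relays has no open neighbor. Hence $\sum_uE_u\ge Q\delta=\beta$, which is too large.

So exactly one $v_q$ is open, and $\sum_uE_u\le\beta/8$. It remains to show that $E_u\ge\delta|\zeta_u-c_q(u)|$. If $1-y_0=c_q(u)$ in switch $u$, this follows from Lemma~\ref{lem:switch}. Otherwise, either $y_0y_1=1$, or the relay $x_{u,c_q(u)}$ has no open neighbor. In both cases $E_u\ge\delta$.
\end{proof}

Consecutive inspections in a round find different hubs. By Lemma~\ref{lem:inspect}, the vector $(\zeta_u)_u$ moves by at least $Q/2-2Q/8=Q/4$ in $\ell_1$ between them. This takes at least $(Q/4)|Z|=Q^4/8$ reassignments, and it happens $(Q-1)\cdot R\cdot\Omega(\log Q)=\Omega(Q\log^2Q)$ times.

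At most $10Q^4$ clients arrive at the switches, at most $\sum_\delta2Q^3\delta\le Q^4$ at the hubs, and at most $3Q^3$ at the relays. The amortized recourse is therefore $\Omega(Q\log^2Q)$, which proves Theorem~\ref{thm:lower}(a).

\section{Open Problems and Discussions}\label{sec:open}

Our lower bounds concern ratio $1+\epsilon$. They do not exclude a fully dynamic algorithm with ratio $\alpha_*+\epsilon$ and recourse polynomial in $1/\epsilon$. Theorem~\ref{thm:lower}(a) also leaves open whether randomization helps against an oblivious adversary when clients only arrive.

Amortization is necessary for ratios below $4/3$. Take two facilities of cost $2N$ at distance $1$. Let $N$ clients arrive at the first, and then $3N$ at the second. The optimum never exceeds $3N$, so the algorithm can never open both. It must open the first facility after the first batch and the second at the end, so a single arrival moves at least $N$ clients. We do not know the best ratio achievable with constant worst-case recourse.

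\appendix
\section{Proof of Lemma~\ref{lem:radii}}\label{app}

(a) The function $\rho$ is a minimum of $1$-Lipschitz functions, so it is $1$-Lipschitz. We have $d(x,j)\le d(x,i)+d(i,j)<d(x,i)+r_i=\rho(x)$, which gives $\rho(j)\le2\rho(x)$. Also, $\rho(j)\ge\rho(x)-d(x,i)-d(i,j)=r_i-d(i,j)$.

(b) Let $C'$ be the clients of a facility $i$ in an optimum solution. The definition of $r_i$ gives $\sum_{j\in C'}(r_i-d(i,j))\le f_i$. Hence
\[
\sum_{j\in C'}\rho(j)\le\sum_{j\in C'}(d(i,j)+r_i)\le f_i+2\sum_{j\in C'}d(i,j).
\]
Now sum over the facilities of the optimum solution.

(c) An optimum solution serves each client from a nearest open facility. Let $S^*$ be its open set, and suppose $d(x,S^*)>2\rho(x)$. Let $i$ be an anchor of $x$. By (a), every supporter of $i$ is more than $\rho(x)\ge r_i$ from $S^*$. Open $i$, and move $x$ and all supporters to it. Splitting $f_i$ into contributions, each supporter now pays exactly $r_i$, which is less than before. If $x$ is not a supporter, it pays at most $\rho(x)$, also less than before. This contradicts optimality. \qed

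\end{document}
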